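\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}

\title{Minimal Distance Preservers in Unweighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the distances between any $p$ pairs of vertices in an undirected unweighted graph on $n$ vertices are preserved by a subgraph with $O(n+(np)^{2/3})$ edges. This proves a conjecture of Bodwin and Vassilevska Williams. The bound holds for every inclusion-minimal preserver, and it extends to graphs with bounded integer edge lengths.
\end{abstract}

\section{Introduction}

Sparse subgraphs that retain prescribed distances are basic objects of graph sparsification. Their size governs both constructions of additive spanners \cite{BVW} and lower bounds for them \cite{AB}. The following notion is due to Coppersmith and Elkin \cite{CE}. Let $G$ be a finite simple undirected graph on $n$ vertices in which $p$ pairs of vertices, called {\it demands}, are given. A spanning subgraph $H$ of $G$ is a {\it distance preserver} if the two vertices of each demand have the same distance in $H$ as in $G$. A preserver is {\it minimal} if the deletion of any edge destroys this property. A minimal preserver can be found in polynomial time by deleting edges one at a time.

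Coppersmith and Elkin proved that $O(n+\sqrt n\,p)$ edges always suffice, even if the edges have arbitrary positive lengths. They also constructed weighted graphs that need $\Omega((np)^{2/3})$ edges, which is the main term of the Szemer\'edi--Trotter bound \cite{ST} for $n$ points and $p$ lines. For unweighted graphs, Bodwin and Vassilevska Williams \cite{BVW} proved the upper bound $O((np)^{2/3}+np^{1/3})$, and they conjectured that $O(n+(np)^{2/3})$ edges are always enough. The two upper bounds give the conjecture for $p=O(\sqrt n)$ and for $p=\Omega(n)$, respectively. Very recently Green-Maimon and Parter \cite{GP} came within a logarithmic factor in the remaining range: they showed that every minimal preserver of an unweighted graph has $O(n+(np\log n)^{2/3})$ edges. (For preservers of linear size see \cite{Bodwin}, and for recent progress on weighted graphs see \cite{Lin}.)

In this paper we prove the conjecture. The earlier upper bounds and our results are compared in the following table.

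\[
\begin{array}{|l|l|l|}
\hline
\textrm{Edge lengths} & \textrm{Number of edges} & \textrm{Reference}\\
\hline\hline
& & \\[-3mm]
\textrm{positive reals} & O(n+\sqrt n\,p) & \textrm{\cite{CE}}\\[1mm]
1 & O((np)^{2/3}+np^{1/3}) & \textrm{\cite{BVW}}\\[1mm]
1 & O(n+(np\log n)^{2/3}) & \textrm{\cite{GP}}\\[1mm]
\hline
& & \\[-3mm]
1 & O(n+(np)^{2/3}) & \textrm{Theorem \ref{main}}\\[1mm]
1,2,\dots,W & O(n+W^{4/3}(np)^{2/3}) & \textrm{Theorem \ref{weighted}}\\[1mm]
\hline
\end{array}
\]

\medskip

We use the counting scheme of Green-Maimon and Parter. They assign every edge to a demand that needs it, and they follow the distance from the source of one demand along the path of another. This singles out certain exceptional pairs of edges. Two demands are responsible for few such pairs, while a dense preserver has many. Our Proposition \ref{count} is a version of the first of these two estimates.

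The logarithm in \cite{GP} comes from counting inside clusters of logarithmic diameter. We do not use clusters. Instead we count exceptional pairs at all distances, with a weight that decays polynomially in the distance. For the lower bound we find two edges and a cut such that every edge of the cut forms an exceptional pair with one of the two. In a suitable expander, a cut that has few edges nearby must have so many edges farther away that they make up for the decay of the weight.

\section{Standard facts and first observations}

Until Section \ref{sec:weights} all edges have length $1$. Let $H$ be a minimal preserver with $n$ vertices, $m\ge 1$ edges and $p$ demands. Each component of $H$ is a minimal preserver of the demands inside it. If the components have $n_i$ vertices and $p_i$ demands, then H\"older's inequality gives
\[
\sum_i (n_ip_i)^{2/3}\le p^{1/3}\sum_i n_i^{2/3}p_i^{1/3}\le (np)^{2/3}.
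\]
We may therefore assume that $H$ is connected. From now on $d(x,y)$ denotes distance in $H$.

For every demand we call one of its two vertices the {\it source}, and we fix a shortest path of $H$ from the source to the other vertex. By minimality, every edge $e$ lies on all shortest paths of some demand. We choose one such demand and call it the {\it owner} of $e$. If $s$ is the source of the owner, we put
\[
h_e(x)=d(s,x).
\]
Clearly $|h_e(x)-h_e(y)|\le d(x,y)$. We list the vertices of the path of the owner, in their order from $s$, as
\[
\dots,e(-1),\ e(0),\ e(1),\ e(2),\dots,
\]
where the indices are shifted so that $e$ joins $e(0)$ and $e(1)$. We call $e(0)$ the {\it tail} and $e(1)$ the {\it head} of $e$.

\begin{proposition}\label{unique}
Let $e$ have tail $u$ and head $v$. If $a\ne u$ is a neighbor of $v$, then $h_e(a)>h_e(v)-1$.
\end{proposition}
\begin{proof}
Otherwise $h_e(a)=h_e(v)-1$. Take a shortest path from the source to $a$, step to $v$, and continue along the path of the owner. This is a shortest path for the owner of $e$ that avoids $e$, a contradiction.
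\end{proof}

We also need a subgraph with good expansion. The next statement is a variant of the sublinear expanders of Koml\'os and Szemer\'edi \cite{KS}, in a form that tolerates the removal of edges as in \cite{HKL}. We include the short proof. For a real number $D\ge 1$ and for $x>0$ let
\[
\psi(x)=Dx\cdot\min\{1,(D/x)^{1/6}\}.
\]

\begin{proposition}\label{expander}
Every graph of average degree at least $4D$ has a subgraph $F$ of minimum degree greater than $D$ with the following property. Suppose that $\emptyset\ne X\subseteq S\subseteq V(F)$ and $|S|\le |V(F)|/2$. Let $Y$ be the set of vertices of $S\setminus X$ that are adjacent in $F$ to a vertex of $X$, and let $c$ be the number of edges of $F$ between $X$ and $V(F)\setminus S$. Then
\[
2D|Y|+c\ge \psi(|X|)/6 .
\]
\end{proposition}
\begin{proof}
The function $\psi$ is increasing and has slope at most $D$. Put $\varphi(x)=2Dx-\psi(x)$, so that $Dx\le\varphi(x)\le 2Dx$. Among the nonempty vertex sets $U$ that span at least $\varphi(|U|)$ edges choose a smallest one. There is such a set, since the whole vertex set qualifies. Let $F$ be the subgraph it induces and let $N=|V(F)|$. From $\binom N2\ge DN$ we get $N>2D$. By the choice of $F$, every degree in $F$ exceeds $\varphi(N)-\varphi(N-1)\ge D$.

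Let $x=|X|$ and $y=|Y|$. Apart from the $c$ edges in the statement, every edge of $F$ lies inside $X\cup Y$ or inside $V(F)\setminus X$. These are nonempty proper subsets of $V(F)$, hence $\varphi(N)\le\varphi(x+y)+\varphi(N-x)+c$. Since $\psi(x+y)\ge\psi(x)$, this gives
\[
2Dy+c\ge \psi(x)-\big(\psi(N)-\psi(N-x)\big).
\]
For $s\ge N-x$ we have $s\ge N/2\ge x$ and $s>D$, and so $\psi'(s)=\frac56D(D/s)^{1/6}\le\frac56\psi(x)/x$. Thus $\psi(N)-\psi(N-x)\le\frac56\psi(x)$, and the statement follows.
\end{proof}

\section{Aligned pairs of edges}\label{sec:aligned}

Suppose that two shortest paths come close to each other at two distant places. Between these places, the distance from the source of either path changes almost linearly along the other one. The next definition records this behavior without referring to any particular scale.

Let $e$ and $f$ be edges of $H$, possibly equal. We say that they are {\it aligned} if there are a {\it sign} $\eps\in\{1,-1\}$ and an integer {\it radius} $\rho\ge1$ such that $e(t)$ and $f(t)$ are defined for all integers $t$ with $|t|\le\rho$, and the following two conditions hold.

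\begin{itemize}
\item[(A1)] For every integer $t$ with $|t|\le\rho$,
\[
|h_e(f(t))-h_e(f(0))-\eps t|\le \frac{|t|}2
\quad\textrm{and}\quad
|h_f(e(t))-h_f(e(0))-\eps t|\le \frac{|t|}2 .
\]
\item[(A2)] For at least one $t\in\{\rho,-\rho\}$,
\[
d(e(0),f(0))+d(e(t),f(\eps t))<\rho .
\]
\end{itemize}

The definition is symmetric in $e$ and $f$. As distances are integers, the case $t=1$ of (A1) says that
\begin{equation}\label{sign}
h_e(f(1))-h_e(f(0))=h_f(e(1))-h_f(e(0))=\eps .
\end{equation}
In particular the sign is determined by the pair, and we denote it by $\eps(e,f)$. We first show that the signs are consistent on triples, however different the three radii are.

\begin{proposition}\label{triangle}
If the edges $e,f,g$ are pairwise aligned, then $\eps(e,f)\,\eps(f,g)\,\eps(g,e)=1$.
\end{proposition}
\begin{proof}
Fix a radius for each of the three pairs. By symmetry we may assume that the pair $e,f$ has the smallest radius $\rho$. Take $t\in\{\rho,-\rho\}$ as in (A2) for this pair, and put
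\[
\alpha=h_g(e(t))-h_g(e(0)),\qquad \beta=h_g\big(f(\eps(e,f)t)\big)-h_g(f(0)).
\]
By (A2) we have $|\alpha-\beta|<\rho$. By (A1) for the other two pairs, $\alpha$ is within $\rho/2$ of $\eps(g,e)t$, and $\beta$ is within $\rho/2$ of $\eps(f,g)\eps(e,f)t$. If the product of the signs were $-1$, then these two numbers would differ by $2\rho$, and we would get $|\alpha-\beta|\ge\rho$.
\end{proof}

Together with (\ref{sign}) this has the following immediate consequence.

\begin{corollary}\label{level}
If $e,f,g$ are pairwise aligned, then the function $h_e-\eps(e,g)h_g$ takes the same value at the two ends of $f$.
\end{corollary}

Next we show that two demands produce few nearby pairs that are not aligned.

\begin{proposition}\label{count}
Fix two demands, not necessarily distinct, and an integer $\ell\ge1$. There are at most $500\ell^3$ pairs $(e,f)$ such that $e$ is owned by the first demand, $f$ is owned by the second, $d(e(0),f(0))\le\ell$, and $e$ and $f$ are not aligned.
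\end{proposition}
\begin{proof}
Let $P$ and $Q$ be the paths of the two demands, and let $h_P$ and $h_Q$ be the distances from their sources. Write $P(x)$ for the vertex of $P$ at distance $x$ from the source of $P$, and define $Q(y)$ likewise. Let
\[
M=\{(x,y): d(P(x),Q(y))\le\ell\}.
\]
A pair $(e,f)$ as in the statement is determined by the element $(x,y)\in M$ with $e(0)=P(x)$ and $f(0)=Q(y)$. We may assume that $M$ is nonempty. As $P$ and $Q$ are shortest paths,
\begin{equation}\label{near}
\big||x-x'|-|y-y'|\big|\le2\ell\qquad\textrm{for all } (x,y),(x',y')\in M.
\end{equation}
In particular, at most $2\ell+1$ elements of $M$ have a given first coordinate, and at most $2\ell+1$ have a given second coordinate.

Let $(x_0,y_0)$ and $(x_1,y_1)$ be elements of $M$ with the smallest and the largest first coordinate. Choose $\eps\in\{1,-1\}$ with $\eps(y_1-y_0)=|y_1-y_0|$. For $(x,y)\in M$ consider the two numbers
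\[
\eps(y-y_0)-(x-x_0)\quad\textrm{and}\quad\eps(y_1-y)-(x_1-x).
\]
By (\ref{near}) each of them is at most $2\ell$, and their sum is at least $-2\ell$. Hence
\begin{equation}\label{sync}
-4\ell\le\eps(y-y_0)-(x-x_0)\le2\ell,\qquad -4\ell\le\eps(y_1-y)-(x_1-x)\le2\ell .
\end{equation}

For the steps of $P$ between $x_0$ and $x_1$, and for the steps of $Q$ between $y_0$ and $y_1$, define the {\it loss} of the step from $z$ to $z+1$ to be
\[
1-\eps\big(h_Q(P(z+1))-h_Q(P(z))\big)\quad\textrm{and}\quad 1-\eps\big(h_P(Q(z+1))-h_P(Q(z))\big),
\]
respectively. Losses are nonnegative integers. For $i=0,1$ we have $|h_Q(P(x_i))-y_i|\le\ell$ and $|h_P(Q(y_i))-x_i|\le\ell$. So the total loss on $P$ is at most $(x_1-x_0)-|y_1-y_0|+2\ell$, and the total loss on $Q$ is at most $|y_1-y_0|-(x_1-x_0)+2\ell$. By (\ref{near}) both are at most $4\ell$.

We discard an element $(x,y)$ of $M$ in each of the following cases:
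\begin{itemize}
\item[i)] $\min\{x-x_0,\,x_1-x\}\le16\ell$;
\item[ii)] a step of $P$ with positive loss lies between $x-8\ell$ and $x+8\ell$;
\item[iii)] a step of $Q$ with positive loss lies between $y-8\ell$ and $y+8\ell$.
\end{itemize}
Each path has at most $4\ell$ steps with positive loss, and each such step excludes $16\ell$ values of one coordinate. The number of discarded elements is therefore at most
\[
\big(2(16\ell+1)+2\cdot4\ell\cdot16\ell\big)(2\ell+1)\le162\ell^2\cdot3\ell<500\ell^3.
\]

It remains to show that $e$ and $f$ are aligned if the corresponding element $(x,y)$ is not discarded. Let
\[
\rho=\min\{x-x_0,\,x_1-x\}-4\ell>12\ell .
\]
The interval $[x-\rho,x+\rho]$ lies between $x_0$ and $x_1$, and by (\ref{sync}) the interval $[y-\rho,y+\rho]$ lies between $y_0$ and $y_1$. Each left hand side in (A1) is the total loss of $|t|$ consecutive steps starting at $y$ or at $x$. This is $0$ if $|t|\le8\ell$, and it is at most $4\ell\le|t|/2$ otherwise. Thus (A1) holds.

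Suppose that $\rho=x_1-x-4\ell$. Then $d(P(x+\rho),P(x_1))=4\ell$, and $d(Q(y+\eps\rho),Q(y_1))\le6\ell$ by (\ref{sync}). For $t=\rho$ the left hand side of (A2) is at most $\ell+(4\ell+\ell+6\ell)=12\ell<\rho$. If $\rho=x-x_0-4\ell$, the same estimate applies with $t=-\rho$ and $(x_0,y_0)$.
\end{proof}

For an edge $e$, let $I_\ell(e)$ be the number of edges $f$ with $d(e(0),f(0))\le\ell$ that are not aligned with $e$. Put
\[
w=\frac{2000\,p^2}{m},
\]
and call $e$ {\it typical} if $I_\ell(e)\le w\ell^5$ for every integer $\ell\ge1$.

\begin{corollary}\label{typical}
At least $m/2$ edges are typical.
\end{corollary}
\begin{proof}
Summing Proposition \ref{count} over all ordered pairs of demands, we get
\[
\sum_e\sum_{\ell\ge1}\frac{I_\ell(e)}{\ell^5}\le500p^2\sum_{\ell\ge1}\frac1{\ell^2}<1000p^2=\frac{wm}2 .
\]
Every edge that is not typical contributes more than $w$ to the left hand side.
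\end{proof}

\section{The size of minimal preservers}\label{sec:main}

We now show that the typical edges cannot have average degree much larger than $\sqrt w$. We make no attempt to optimize the constants.

\begin{thm}\label{main}
Every minimal distance preserver of $p$ demands in an undirected unweighted graph on $n$ vertices has at most $32n+4\cdot10^6\,(np)^{2/3}$ edges.
\end{thm}
\begin{proof}
We may assume that $m\ge32n$, so that $D=m/(4n)$ is at least $8$. If $w>10^{-15}D^2$, then
\[
m^3<2000\cdot16\cdot10^{15}\,n^2p^2<(4\cdot10^6)^3\,n^2p^2,
\]
and we are done. So suppose, for a contradiction, that
\begin{equation}\label{small}
w\le10^{-15}D^2 .
\end{equation}
By Corollary \ref{typical} the typical edges form a graph of average degree at least $4D$ on the $n$ vertices. Let $F$ be a subgraph of it as in Proposition \ref{expander}. All edges considered in the rest of the proof are edges of $F$.

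For $v\in V(F)$, let $R_v$ be the set of edges that contain a neighbor of $v$ in $F$. Then $|R_v|\ge D^2/2$, and the tails of these edges are within distance $2$ of $v$. We say that an edge is {\it near} $v$ if its tail is within distance $3$ of $v$. Since every edge $f$ of $F$ satisfies $I_5(f)\le5^5w$, assumption (\ref{small}) yields the following.
\begin{equation}\label{few}
\textrm{An edge near $v$ is aligned with all but at most $|R_v|/100$ members of $R_v$.}
\end{equation}

Our first step is to divide the edges at each vertex into two classes. If $g$ is aligned with an edge $va$, then $h_g(a)-h_g(v)\ne0$ by (\ref{sign}). If $g$ is aligned with both $va$ and $vb$, we say that $g$ {\it separates} them when $h_g(a)-h_g(v)$ and $h_g(b)-h_g(v)$ have opposite signs.

\begin{claim}\label{sides}
For every $v\in V(F)$, the edges at $v$ can be partitioned into at most two classes, called the sides of $v$, with the following property. If $g$ is near $v$ and is aligned with $va$ and $vb$, then $g$ separates $va$ and $vb$ if and only if they belong to different sides.
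\end{claim}
\begin{proof}[Proof of the claim]
Suppose that $g$ and $g'$ are near $v$ and that both are aligned with $va$ and $vb$. By (\ref{few}) some $g''\in R_v$ is aligned with all of $g$, $g'$, $va$ and $vb$. Corollary \ref{level} gives
\[
h_g(x)-h_g(v)=\eps(g,g'')\big(h_{g''}(x)-h_{g''}(v)\big)\qquad\textrm{for } x\in\{a,b\}.
\]
So $g$ separates $va$ and $vb$ exactly if $g''$ does, and the same is true for $g'$. Thus being separated does not depend on the choice of $g$.

By (\ref{few}), any three edges at $v$ are aligned with a common $g\in R_v$, and the sign of $h_g(\cdot)-h_g(v)$ decides which of them are separated. It follows that not being separated is an equivalence relation with at most two classes.
\end{proof}

Our second step is to find a cut. The edges $e$ and $g$ in the next claim are chosen so that $h_e$ and $h_g$ change in the same way, up to sign, along most nearby edges, although Proposition \ref{unique} forces them to disagree at the head of $e$.

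\begin{claim}\label{cut}
There are edges $e$ and $g$ with $d(e(0),g(0))\le2$, and a partition of $V(F)$ into two parts, such that
\begin{itemize}
\item[i)] each part has at least $D/4$ vertices within distance $2$ of $e(0)$;
\item[ii)] no edge between the two parts is aligned with both $e$ and $g$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of the claim]
As all degrees exceed $D$, every vertex has at most one side with fewer than $D/2$ edges. These small sides contain fewer than $|V(F)|D/2<|E(F)|$ edges altogether. Choose an edge $e$ that belongs to none of them, with tail $u$ and head $v$. Let $\mathcal A$ be the side of $v$ that contains $e$, and let $\mathcal B$ be the side of $u$ that contains $e$. Then $|\mathcal A|,|\mathcal B|\ge D/2$.

Every edge of $\mathcal A\cup\mathcal B$ is near $u$. Choose $g\in R_u$ uniformly at random. By (\ref{few}), the probability that $g$ is not aligned with $e$ is at most $1/100$. By (\ref{few}) and Markov's inequality, the probability that more than a quarter of the edges of $\mathcal A$ are not aligned with $g$ is at most $4/100$, and likewise for $\mathcal B$. Fix a $g$ for which none of these three events occurs. Note that $g$ is near both $u$ and $v$. The sets
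\begin{align*}
A&=\{a\ne u:\ va\in\mathcal A \textrm{ and } va \textrm{ is aligned with } g\},\\
B&=\{b:\ ub\in\mathcal B \textrm{ and } ub \textrm{ is aligned with } g\}
\end{align*}
have at least $3D/8-1\ge D/4$ elements each, all within distance $2$ of $u$.

Let $\lambda=\eps(e,g)h_g$ and $\theta=h_e-\lambda$. By (\ref{sign}) we have $\lambda(v)=\lambda(u)+1$, so $\theta(u)=\theta(v)$. Denote this common value by $\theta_0$. If $a\in A$, then $va$ and $vu$ belong to the same side of $v$. Hence $\lambda(a)=\lambda(v)-1$ by Claim \ref{sides} and (\ref{sign}), and Proposition \ref{unique} gives $\theta(a)>\theta_0$. If $b\in B$, then in the same way $\lambda(b)=\lambda(u)+1$, and $h_e(b)\le h_e(u)+1$ gives $\theta(b)\le\theta_0$.

Partition $V(F)$ into the sets $\{\theta>\theta_0\}$ and $\{\theta\le\theta_0\}$. They contain $A$ and $B$, respectively, which proves i). Corollary \ref{level} proves ii).
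\end{proof}

Finally we show that such a cut cannot exist in $F$. Let $S$ be a part in Claim \ref{cut} with $|S|\le|V(F)|/2$, and let $X_0$ be the set of vertices of $S$ within distance $2$ of $e(0)$. For $k\ge0$, obtain $X_{k+1}$ from $X_k$ by adding all vertices of $S$ that are adjacent in $F$ to a vertex of $X_k$.

The tail of an edge between $X_k$ and $V(F)\setminus S$ is within distance $k+3$ of $e(0)$, and hence within distance $k+5$ of $g(0)$. Such an edge fails to be aligned with $e$ or with $g$. As $e$ and $g$ are typical, there are at most $2w(k+5)^5$ such edges.

Put $z_k=|X_k|/D$. Then $z_k\ge1/4$, so
\[
\psi(|X_k|)=D^2\min\{z_k,z_k^{5/6}\}\ge \tfrac12D^2z_k^{5/6}.
\]
Proposition \ref{expander} with $X=X_k$ now gives
\[
2D^2(z_{k+1}-z_k)+2w(k+5)^5\ge \tfrac1{12}D^2z_k^{5/6},
\]
and by (\ref{small}) we obtain
\begin{equation}\label{growth}
z_{k+1}\ge z_k+\frac{z_k^{5/6}}{24}-10^{-15}(k+5)^5 .
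\end{equation}

Let $s_k=(k+200)/400$. We prove by induction that $z_k\ge s_k^6$ for every $k$. For $k=0$ we have $z_0\ge1/4>s_0^6$. If $z_k\ge s_k^6$, then (\ref{growth}) and the inequalities $k+5\le400s_k$ and $10^{-15}\cdot400^5<1/48$ yield
\[
z_{k+1}\ge s_k^6+\frac{s_k^5}{48}\ge s_k^6+\frac6{400}\,s_{k+1}^5\ge s_{k+1}^6 .
\]
Here the second inequality holds because $s_{k+1}\le1.005\,s_k$, and the third follows from the mean value theorem. Hence $|X_k|$ tends to infinity, which is impossible in a finite graph. This contradiction completes the proof.
\end{proof}

Every graph contains a minimal preserver of any set of demands, so Theorem \ref{main} proves the conjecture of Bodwin and Vassilevska Williams.

\section{Bounded integer lengths}\label{sec:weights}

Unit lengths were used only to conclude that an error smaller than $1$ is zero, and to compare distances with numbers of edges. Both steps survive if the lengths are bounded integers.

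\begin{thm}\label{weighted}
If all edge lengths belong to $\{1,2,\dots,W\}$, then every minimal distance preserver of $p$ demands in an undirected graph on $n$ vertices has at most $32n+4\cdot10^6\,W^{4/3}(np)^{2/3}$ edges.
\end{thm}
\begin{proof}
Denote the length of an edge $f$ by $|f|$, and subdivide $f$ into $|f|$ steps of length $1$. We define $d$, $h_e$ and $e(t)$ in the subdivided graph, while the word ``edge'' still refers to the original edges. Thus $e$ has tail $e(0)$ and head $e(|e|)$. The conclusion of Proposition \ref{unique} becomes $h_e(a)>h_e(v)-|av|$.

In the definition of aligned edges we require $\rho\ge W$, and we replace the bound $|t|/2$ in (A1) by $|t|/(2W)$. The case $t=|f|$ then shows that $h_e$ changes by exactly $\eps(e,f)|f|$ from the tail of $f$ to its head. This replaces (\ref{sign}), and Proposition \ref{triangle} and Corollary \ref{level} hold with the same proofs.

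In the proof of Proposition \ref{count} we replace $8\ell$ by $8W\ell$, so that a loss of $4\ell$ is again within the tolerance of (A1). The number of discarded elements is now at most $500W\ell^3$. Let $I_\ell(e)$ count the edges that are not aligned with $e$ and whose tail can be reached from $e(0)$ along at most $\ell$ edges. These tails are within distance $W\ell$ of $e(0)$, so Corollary \ref{typical} holds with $w=2000W^4p^2/m$.

In Section \ref{sec:main} we measure closeness by the number of edges. In the proof of Claim \ref{cut} we now have $\lambda(v)=\lambda(u)+|e|$, $\lambda(a)=\lambda(v)-|av|$ and $\lambda(b)=\lambda(u)+|ub|$, which again give $\theta(a)>\theta_0\ge\theta(b)$. The rest is unchanged. We conclude that either $m<32n$ or $w>10^{-15}D^2$, and this gives the stated bound.
\end{proof}

We do not know whether Theorem \ref{main} is sharp for unweighted graphs, since the examples of \cite{CE} with $\Omega((np)^{2/3})$ edges use large weights. We have also been unable to remove the dependence on $W$ from Theorem \ref{weighted}. Doing so would show that those examples are extremal, and we end with this as a conjecture.

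\begin{conjecture}
For arbitrary positive edge lengths, every minimal distance preserver of $p$ demands in an undirected graph on $n$ vertices has $O(n+(np)^{2/3})$ edges.
\end{conjecture}

\begin{thebibliography}{9}

\bibitem{AB}
A. Abboud and G. Bodwin.
The $4/3$ additive spanner exponent is tight.
{\it J. ACM} 64 (2017), 28:1--28:14.

\bibitem{Bodwin}
G. Bodwin.
Linear size distance preservers.
In {\it Proceedings of SODA 2017}, 600--615.

\bibitem{BVW}
G. Bodwin and V. Vassilevska Williams.
Better distance preservers and additive spanners.
In {\it Proceedings of SODA 2016}, 855--872.

\bibitem{CE}
D. Coppersmith and M. Elkin.
Sparse sourcewise and pairwise distance preservers.
{\it SIAM J. Discrete Math.} 20 (2006), 463--501.

\bibitem{GP}
N. Green-Maimon and M. Parter.
Distance preservers of nearly conjectured size.
arXiv:2612.23379.

\bibitem{HKL}
J. Haslegrave, J. Kim and H. Liu.
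Extremal density for sparse minors and subgraphs.
{\it Int. Math. Res. Not.} (2022), 15505--15548.

\bibitem{KS}
J. Koml\'os and E. Szemer\'edi.
Topological cliques in graphs II.
{\it Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{Lin}
P. Lin.
Weighted distance preservers via four-path tail swaps.
arXiv:2612.47691.

\bibitem{ST}
E. Szemer\'edi and W. T. Trotter.
Extremal problems in discrete geometry.
{\it Combinatorica} 3 (1983), 381--392.

\end{thebibliography}

\end{document}
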